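# Bose–Einstein condensation in the Landau–Coulomb equation: the isotropic case

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Landau equation for bosons with Coulomb interaction is expected to form a Dirac mass in finite time whenever the mass is supercritical. We prove this for isotropic data of finite mass and energy. We construct global measure solutions of a closed equation coupling the condensate to the thermal cloud. Every such solution relaxes to the Bose–Einstein equilibrium and, for supercritical mass, condenses within a time that depends only on the mass, energy and entropy of the datum. For the solutions we construct, the condensate is eventually permanent, the cloud has a Rayleigh–Jeans profile at every late time, and the convergence holds in total variation.

## 1. Introduction

We consider the spatially homogeneous Landau equation for bosons with Coulomb interaction,

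$$
\partial_tf=\frac1{8\pi}\nabla\cdot\int_{\mathbb R^3}\frac{\Pi(v-v_*)}{|v-v_*|}\big(F_*\nabla f-F\,\nabla_*f_*\big)\,dv_*,\qquad F=f(1+f), \tag{LBE}
$$

where $\Pi(z)$ is the orthogonal projection onto $z^\perp$. It describes grazing collisions of bosons under electrostatic or gravitational forces [Le00, Ch21]. Its large-occupation limit is used to model the formation of Bose stars in dark matter [LPT18, DLPT25].

For isotropic densities put $x=|v|^2/2$, $dw=\sqrt x\,dx$ and $K(x)=\frac23x^{3/2}$. Then (LBE) becomes (see the Appendix)

$$
\sqrt x\,\partial_tf=\partial_x(Af_x+MF),\qquad A(x)=\int_0^\infty K(x\wedge y)F(y)\,dy,\quad M(x)=\int_0^xf\,dw. \tag{1.1}
$$

With $G(x)=\int_x^\infty F\,dy$, the flux is the derivative of $Af-MG$. This is the "preflux" of [DLPT25].

The equation conserves the mass $N$ and the energy $E$, and it increases the entropy

$$
S=\int\Phi(f)\,dw,\qquad\Phi(f)=(1+f)\log(1+f)-f\log f .
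$$

Since $\Phi$ is sublinear, the entropy of a measure is defined as that of its absolutely continuous part. The equilibria are classical.

**Theorem** ([EMV03, Lu04]). *For $N,E>0$ there is exactly one measure on $[0,\infty)$ with mass $N$ and first moment $E$ of the form*

$$
\mu_\infty=m_\infty\delta_0+f_\infty w,\qquad f_\infty=(e^{\beta x+\alpha}-1)^{-1},\qquad\beta>0,\quad\alpha,m_\infty\ge0,\quad\alpha m_\infty=0 .
$$

*It maximises $S$ for this mass and energy. One has $m_\infty=(N-N_c(E))_+$, where $N_c(E)=\Gamma(\frac32)\zeta(\frac32)\big(E/(\Gamma(\frac52)\zeta(\frac52))\big)^{3/5}$.*

It is expected that for $N>N_c(E)$ the dynamics creates the Dirac mass in finite time and relaxes to $\mu_\infty$; see [Ch21]. As far as we know, neither this nor the existence of global solutions for general data has been proved for (LBE).

Related equations are better understood. The classical and fermionic Landau–Coulomb equations have global smooth solutions [GS25, GGZ22]. A local-in-time theory for a wave kinetic Landau equation appears in [WKL26]. For the isotropic Boltzmann–Nordheim equation, condensation and strong convergence are known for hard spheres and for certain bounded cross sections [Lu13, EV14, EV15, CL19, LL26]. For the isotropic Kaniadakis–Quarati equation, where $A$ and $M$ are replaced by fixed multiples of $K$, Hopf [Ho24] obtained continuation beyond blow-up, the singular profile and convergence to equilibrium.

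The main tools of these condensation results are unavailable here. The Boltzmann–Nordheim theory uses the sign of the cubic term on convex test functions, whereas $Af-MG$ has no sign. The analysis in [Ho24] uses a comparison principle for the partial mass, which is also the tool for radial Landau equations in [GG16]. In (1.1), however, the diffusivity is nonlocal and quadratic in $f$. It is not even defined at a Dirac mass, so the equation satisfied after condensation has to be identified.

We show that a condensate of mass $m>0$ forces $f\sim T/x$ at the origin and contributes exactly $mT$ to $A$. The $1/x$ law is familiar from the Boltzmann–Nordheim equation [Sp10], and a formal coupling of a condensate to a small-angle kinetic equation was derived for gluons in [BL16]. As in [Ho24], we continue solutions by a structure-preserving approximation, and the profile is what excludes spurious steady states with both $\alpha>0$ and an atom.

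Here the profile is obtained from the entropy dissipation, which is also the basis of the classical weak theory [Vi98, De15]. Permanence of the condensate follows from an eventual-regularity argument of Leray type (cf. [DHJ20]), applied to a Fisher information whose infinite part has been subtracted.

### 1.1. Main results

We assume throughout:

**(H)** $f_{\rm in}\ge0$ is not a.e. zero, and $N=\int f_{\rm in}\,dw$ and $E=\int xf_{\rm in}\,dw$ are finite.

Then $S_{\rm in}:=S(f_{\rm in}w)>0$. We write $u=2\operatorname{arsinh}\sqrt f$, so that

$$
\sqrt F=\tfrac12\sinh u,\qquad 1+2f=\cosh u,\qquad f_x=\sqrt F\,u_x .
$$

**Definition 1.1.** A *state* is a measure $\mu=m\delta_0+fw$ of finite mass and energy such that $u\in H^1_{\rm loc}(0,\infty)$, $\int KF\,dx<\infty$ and, if $m>0$, the limit $T=\lim_{x\downarrow0}xf(x)$ exists in $(0,\infty)$. We put $\kappa=mT$ and

$$
M(x)=\mu([0,x]),\qquad A(x)=\kappa+\int_0^\infty K(x\wedge y)F(y)\,dy .
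$$

With $\Omega(x,y)=\sqrt{F(y)}\,u'(x)-\sqrt{F(x)}\,u'(y)$, the *dissipation* is

$$
D(\mu)=\frac12\iint K(x\wedge y)\,\Omega^2\,dx\,dy+\kappa\int\Big(u'+\frac{\sqrt F}T\Big)^2dx .
$$

Terms containing $\kappa$ are omitted if $m=0$. If $\mu$ is not a state, we set $D(\mu)=\infty$.

**Definition 1.2.** A *solution* is a weakly continuous curve of non-negative measures $(\mu_t)_{t\ge0}$ with $\mu_0=f_{\rm in}w$, mass $N$ and energy $E$, with the following two properties.

(a) For $s=0$ and a.e. $s>0$, and all $t\ge s$, one has $S(\mu_t)\ge S(\mu_s)+\int_s^tD(\mu_\tau)\,d\tau$.

(b) For all $\varphi\in C^2([0,\infty))$ with $\varphi''\in C_c(0,\infty)$ and all $t>0$,

$$
\int\varphi\,d\mu_t-\int\varphi\,d\mu_0=\int_0^t\!\!\int_0^\infty\varphi''\,(Af-MG)\,dx\,d\tau . \tag{1.2}
$$

By (a), $\mu_t$ is a state for a.e. $t$. Where $m=0$, (1.2) is the usual weak form of (1.1). We write $m(t)=\mu_t(\{0\})$.

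**Approximation scheme.** We keep the collision kernel and modify only the density of states. For small $\varepsilon>0$ let $L=1/\varepsilon$ and

$$
w_\varepsilon=K(\varepsilon)\delta_\varepsilon+\mathbf 1_{(\varepsilon,L)}w+K(L)\delta_L .
$$

Thus $w_\varepsilon([\varepsilon,x])=K(x)$ for $\varepsilon\le x<L$. A *truncated state* is a measure $\mu=fw_\varepsilon$ with $0<f\in H^1(\varepsilon,L)$. For such a measure we set $\kappa=0$, $f_L=f(L)$ and $S=\int\Phi(f)\,dw_\varepsilon$, and we restrict the integrals in $G$, $A$ and $D$ to $(\varepsilon,L)$. With $B=M-Kf_L$, define

$$
J(x)=\int_\varepsilon^LK(x\wedge y)\big(F(y)f'(x)-F(x)f'(y)\big)dy=Af_x+BF .
$$

The approximate problem is

$$
\frac d{dt}\int\varphi f\,dw_\varepsilon=-\int_\varepsilon^LJ\varphi_x\,dx\qquad\text{for all }\varphi\in H^1(\varepsilon,L). \tag{1.3}
$$

We choose positive data $f^\varepsilon_{\rm in}\in H^1(\varepsilon,L)$ with $\int(1+x)\,d|f^\varepsilon_{\rm in}w_\varepsilon-f_{\rm in}w|\to0$ and $\|f_{\rm in}^\varepsilon\|_\infty\le\|f_{\rm in}\|_\infty$. Neither the profile $T/x$ nor the relation $\kappa=mT$ is built into (1.3).

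**Theorem 1.3** (Global solutions). *For small $\varepsilon$, problem (1.3) has a global solution $\mu^\varepsilon_t$. Along a sequence $\varepsilon\downarrow0$, it converges weakly and locally uniformly in time to a solution in the sense of Definition 1.2. If $f_{\rm in}$ is bounded, this solution has a bounded density, and hence no condensate, on an initial time interval.*

**Theorem 1.4** (Condensation and relaxation). *Every solution satisfies, as $t\to\infty$,*

$$
S(\mu_t)\to S(\mu_\infty),\qquad\mu_t\rightharpoonup\mu_\infty,\qquad\int x\,d|\mu_t-\mu_\infty|\to0 .
$$

(i) *If $N\le N_c(E)$, then $\|\mu_t-\mu_\infty\|_{TV}\to0$.*

(ii) *If $N>N_c(E)$, then $\|\mu_t-\mu_\infty\|_{TV}\to0$ outside a set of times of finite measure. Moreover, for every $\delta>0$,*

$$
|\{t\ge0:\ m(t)<m_\infty-\delta\}|\le C(\delta,N,E,S_{\rm in}).
$$

*In particular, a condensate appears within a time depending only on $N$, $E$ and $S_{\rm in}$.*

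For the solutions we construct, there are eventually no exceptional times.

**Theorem 1.5** (Permanent condensate and universal profile). *Let $N>N_c(E)$ and let $(\mu_t)$ be a solution given by Theorem 1.3. There are $t_*,C<\infty$ such that for every $t\ge t_*$ one has $\mu_t=m(t)\delta_0+f(t)w$ with $m(t)\ge m_\infty/2$ and*

$$
\Big|f(t,x)-\frac{T(t)}x\Big|\le\frac C{\sqrt x}\quad(0<x\le1),\qquad f(t,x)\le C\quad(x\ge1),
$$

*where $C^{-1}\le T(t)\le C$. The function $m$ is continuous on $[t_*,\infty)$. As $t\to\infty$,*

$$
m(t)\to N-N_c(E),\qquad\int(1+x)\,d|\mu_t-\mu_\infty|\to0 .
$$

### 1.2. Outline

Section 2 derives bounds and the profile from the dissipation at a fixed time. Theorems 1.3, 1.4 and 1.5 are proved in Sections 3, 4 and 5, respectively.

### 1.3. Notations

Weak convergence is tested against $C_b([0,\infty))$. The constants $c,C>0$, and those implicit in $\lesssim$ and $\simeq$, depend only on $N,E,S_{\rm in}$ unless a subscript indicates more. The parameter $\varepsilon$ is always small in terms of such constants.

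A state is regarded as the case $\varepsilon=0$, $L=\infty$, $f_L=0$, $w_0=w$. A state or truncated state is *admissible* if its mass is at most $N+1$, its energy at most $E+1$, and its entropy at least $S_{\rm in}/2$. In that case $f_L\lesssim\varepsilon^{5/2}$. We put

$$
a(x)=\kappa+\int_\varepsilon^xKF,\qquad b=M-Kf,\qquad\Theta=a(L),\qquad I(x)=\int_x^Lu_y^2\,dy,\qquad f^*(x)=\sup_{y\ge x}f(y).
$$

Note that $A=a+KG\le\Theta$.

## 2. Dissipation estimates and the profile

### 2.1. Uniform bounds

**Lemma 2.1.** *Uniformly over admissible states and truncated states, $S\le C$ and*

$$
\int_{[0,r]\cup[1/r,\infty)}\Phi(f)\,dw_\varepsilon\to0\quad\text{as }r\to0 .
$$

*Moreover, there is $\eta\in(0,1)$ such that $\int_\eta^{1/\eta}f\,dw\ge\eta$.*

*Proof.* For every $\lambda>0$ one has $\Phi(f)\le\lambda f-\log(1-e^{-\lambda})$. The choice $\lambda=1+x$ bounds $S$. The choices $\lambda=\sqrt r$ on $[0,r]$ and $\lambda=x\sqrt r$ on $[1/r,\infty)$ give the second claim.

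Fix $r$ such that $(r,1/r)$ carries entropy at least $S_{\rm in}/4$. A large constant $\lambda$ then shows that this interval carries mass at least $c$. ∎

In particular, $G(\eta)\ge c$ and $M(1/\eta)\ge c$.

On a compact interval, the integral of a concave sublinear function of the density is weakly upper semicontinuous [DT84]. Together with the tail bound above, this gives

$$
\limsup_k S(\mu_k)\le S(\mu)\quad\text{if }\mu_k\rightharpoonup\mu\text{ with bounded mass and energy, and }\varepsilon_k\to0 . \tag{2.1}
$$

Now let $\mu$ be admissible with $D<\infty$. We use two representations of $D$. First, since $K(x\wedge y)=w_\varepsilon([\varepsilon,x\wedge y])$, expanding the square gives

$$
D\ge\int_{[\varepsilon,L)}\big(GI-(f-f_L)^2\big)\,dw_\varepsilon , \tag{2.2}
$$

and the integrand is non-negative. If $\varepsilon=0$, fixing $y$ with $F(y)>0$ in the double integral shows that $I<\infty$ on $(0,\infty)$. Hence $f(\infty)=0$, as required for (2.2).

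Second, for $\varepsilon<\rho\le x$ let

$$
d_\rho(x)=\kappa\Big(u'(x)+\frac{\sqrt{F(x)}}T\Big)^2+\int_\varepsilon^\rho K(y)\,\Omega(x,y)^2\,dy .
$$

Let $D_\rho$ denote the first term of $D$ with the integration restricted to $(\rho,L)^2$. Then

$$
D=\int_\varepsilon^Ld_x(x)\,dx,\qquad D\ge D_\rho+\int_\rho^Ld_\rho(x)\,dx . \tag{2.3}
$$

Integration by parts gives $b(\rho)=\kappa/T-\int_\varepsilon^\rho Kf'$. For $\varepsilon=0$ we use here that $Kf\to0$ along some sequence $x\downarrow0$, because the mass is finite. The Cauchy–Schwarz inequality therefore yields, for a.e. $x$ and all $\rho\in(\varepsilon,x]$,

$$
\big(a(\rho)u'(x)+b(\rho)\sqrt{F(x)}\big)^2\le a(\rho)\,d_\rho(x). \tag{2.4}
$$

**Lemma 2.2.** *Let $\mu$ be admissible with $D<\infty$, and let $r\in[\varepsilon,L)$, $r>0$. Then:*

(i) $f^*(r)\lesssim1+r^{-3/2}+r^{-3/4}D^{1/2}$;

(ii) $a(r)\le12\,rM(r)(1+f(r))+4rD$;

(iii) $\Theta\lesssim1+D^{1/2}$;

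(iv) $I(r)\le C_r(1+D)$ *if* $r\ge2\varepsilon$;

(v) $\int_\varepsilon^rf\,dw\lesssim\Theta^{1/2}r^{1/4}$.

*Proof.* (i) At each point $\rho$ we have $GI\ge(\int_\rho^L|f'|)^2\ge(2f^*-f-f_L)^2$. Hence the integrand in (2.2) is at least

$$
4(f^*-f)(f^*-f_L)\ge4(f^*-f-f_L)_+^2 .
$$

Since $f^*$ is non-increasing, averaging over $[\varepsilon,r]$ with respect to $w_\varepsilon$ gives

$$
f^*(r)\le\frac{M(r)}{K(r)}+f_L+\Big(\frac D{4K(r)}\Big)^{1/2}.
$$

(ii) Let $\ell=1+f(r)$, $\psi=\min\{1,(2-(1+f)/\ell)_+\}$ and $\Sigma=\{x\in(\varepsilon,r):\ell<1+f<2\ell\}$. We have $\psi(r)=1$. Also $a\psi\to0$ as $x\downarrow\varepsilon$, because either $\kappa=0$ or $f\to\infty$. Thus

$$
a(r)=\int_\varepsilon^r(a\psi)'=\int_\varepsilon^rKF\psi+\frac1\ell\int_\Sigma bF-\frac1\ell\int_\Sigma\sqrt F\,(au'+b\sqrt F).
$$

The first term is at most $2\ell\int_\varepsilon^r Kf\le\frac43\ell rM(r)$. On $\Sigma$ we have $F\le4\ell^2$ and $b\le M(r)$, so the second term is at most $4\ell rM(r)$. By (2.4) with $\rho=x$ and (2.3), the third is at most $2(a(r)rD)^{1/2}\le\frac12a(r)+2rD$.

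(iii) Take $r=\max\{\varepsilon,(1+D)^{-1}\}$. Either $r=\varepsilon$ and $a(r)=0$, or (i) and (ii) give $a(r)\lesssim1+D^{1/2}$. By the bounds on mass and energy and by (i),

$$
\int_r^LKF\lesssim\sup_{x\ge r}\frac{x(1+f^*(x))}{1+x}\lesssim1+r^{-1/2}+D^{1/2}\lesssim1+D^{1/2}.
$$

(iv) We may assume $r\le\eta$. Restrict (2.2) to $(r/2,r)$, where $G\ge c$ and $I\ge I(r)$, and use (i).

(v) By Cauchy–Schwarz, $\big(\int_\varepsilon^rf\,dw\big)^2\le\int_\varepsilon^rKf^2\,dx\int_0^r\frac x{K}\,dx$. ∎

Estimate (v) is in the spirit of Toscani's virial argument [To12].

### 2.2. The profile at zero energy

**Lemma 2.3.** *Let $0\le x_0<x_1\le x_0+2$ and $\beta\ge0$, and suppose that $z:=-(u_x+\beta\sqrt F)\in L^2(x_0,x_1)$. Then $p=e^{-u}$ is continuous on $[x_0,x_1]$ and*

$$
\frac1{1+f(x)}\simeq p(x)\simeq p(x_0)+\min\{\beta(x-x_0),1\},
$$

*with constants depending only on $\|z\|_{L^2}$. If $x_0=0$ and $p(0)=0$, then $\beta>0$ and*

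$$
|f(x)-(\beta x)^{-1}|\le Cx^{-1/2},
$$

*where $C$ depends only on $\|z\|_{L^2}$ and on upper and lower bounds for $\beta$.*

*Proof.* We have $1+f=(1+p)^2/(4p)$ and $p_x=zp+\frac\beta4(1-p^2)$. With $P(x)=\int_{x_0}^xz=O(\sqrt{x-x_0})$, this gives

$$
p(x)=e^{P(x)}\Big(p(x_0)+\frac\beta4\int_{x_0}^xe^{-P}(1-p^2)\,dy\Big).
$$

The upper bound follows since $p\le1$. For the lower bound, note that $e^{-P}p$ is non-decreasing, and that it grows at a rate at least $c\beta$ wherever $p\le\frac12$.

Suppose $x_0=0$ and $p(0)=0$. Then $\beta>0$, since $p>0$ on $(0,x_1)$. The formula gives $p=\frac{\beta x}4(1+O(\sqrt x))$, which implies the last claim. ∎

The next proposition identifies the coupling between condensate and cloud.

**Proposition 2.4.** *Let $\mu_k$ be admissible states, or admissible truncated states with $\varepsilon_k\to0$. Suppose that $D(\mu_k)$ is bounded and $\mu_k\rightharpoonup\mu$. Then $\mu=m\delta_0+fw$ is a state with $f\not\equiv0$, and*

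$$
(f_k,G_k,M_k,A_k)\to(f,G,M,A)\quad\text{locally uniformly on }(0,\infty).
$$

*Moreover, $\mu_k(\{\varepsilon_k\})\to m$, $S(\mu_k)\to S(\mu)$ and $D(\mu)\le\liminf D(\mu_k)$.*

*Proof.* By Lemma 2.2, $(u_k)$ is bounded in $H^1_{\rm loc}(0,\infty)$ and $(\Theta_k)$ is bounded. Hence $\mu=m\delta_0+fw$ with $\int KF<\infty$, and $f_k\to f$ and $M_k\to M$ locally uniformly. The same holds for $G_k$, because $G_k(R)\le\Theta_k/K(R)$. Lemma 2.1 gives $f\not\equiv0$ and convergence of the entropies. Lemma 2.2(v) gives convergence of the atoms.

Take any subsequence along which $D(\mu_k)\to\Lambda$ and $a_k(1)$ converges. Then $a_k(x)\to\bar a(x)=\bar\kappa+\int_0^xKF$ for some $\bar\kappa\ge0$. By (2.3), (2.4) and weak lower semicontinuity,

$$
\int_\rho^\infty\big(\bar a(\rho)u'+b(\rho)\sqrt F\big)^2dx\le\bar a(\rho)\big(\Lambda-D_\rho(\mu)\big),\qquad D_\rho(\mu)\le\Lambda .
$$

Let $\rho\downarrow0$ along a sequence on which $K(\rho)f(\rho)\to0$, so that $b(\rho)\to m$. We obtain

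$$
\int_0^\infty\big(\bar\kappa u'+m\sqrt F\big)^2dx\le\bar\kappa\big(\Lambda-D_0(\mu)\big). \tag{2.5}
$$

If $\bar\kappa=0$, then (2.5) forces $m=0$.

If $\bar\kappa>0$, Lemma 2.3 applies with $x_0=0$ and $\beta=m/\bar\kappa$. Passing to the limit in Lemma 2.2(ii) gives

$$
\bar\kappa\le Cr(1+f(r))+4r\Lambda\qquad\text{for all }r>0 .
$$

Thus $f$ is unbounded near $0$, which means $p(0)=0$. By Lemma 2.3, $m>0$ and $xf(x)\to\bar\kappa/m$.

In both cases $\mu$ is a state, $\bar\kappa=\kappa$ and $D(\mu)\le\Lambda$. Since $\bar\kappa$ is determined by $\mu$, the whole sequence $A_k=a_k+KG_k$ converges to $A$. ∎

In particular, $t\mapsto D(\mu_t)$ is lower semicontinuous, hence measurable, along the curves considered below.

## 3. Approximation scheme

### 3.1. Global existence

**Proposition 3.1.** *Problem (1.3) has a positive solution with*

$$
f\in C([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^2),\qquad\partial_tf\in L^2_{\rm loc}([0,\infty);L^2(w_\varepsilon)).
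$$

*It conserves mass and energy and satisfies $\frac d{dt}S=D$. For $\varphi\in C^2$,*

$$
\frac d{dt}\int\varphi\,d\mu_t^\varepsilon=\int_\varepsilon^L\varphi''\,(Af-MG-f_La)\,dx . \tag{3.1}
$$

*Proof.* Define $\mathcal Lf=f_{xx}/\sqrt x$ in $(\varepsilon,L)$, with

$$
\mathcal Lf(\varepsilon)=f_x(\varepsilon)/K(\varepsilon),\qquad\mathcal Lf(L)=-f_x(L)/K(L).
$$

This operator is self-adjoint in $L^2(w_\varepsilon)$ with domain $H^2$. It has compact resolvent and satisfies $\langle\mathcal Lf,g\rangle=-\int f_xg_x$. Problem (1.3) reads $\partial_tf=A\mathcal Lf+\mathcal R$, where

$$
\mathcal R=\Big(G+\frac{(1+2f)B}{\sqrt x}\Big)f_x+(f-f_L)F\quad\text{in }(\varepsilon,L), \tag{3.2}
$$

$\mathcal R=(f-f_L)F$ at $\varepsilon$, and $\mathcal R=-B(L-)F/K(L)$ at $L$.

*Local existence.* We have $A\ge K(\varepsilon)\int F$, and $\|\mathcal R\|_{L^2(w_\varepsilon)}$ is bounded by a polynomial in $\|f\|_{H^1}$. Use the Galerkin method with the eigenfunctions of $\mathcal L$. As long as $f$ stays bounded below, testing with $f-\mathcal Lf$ gives

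$$
\frac d{dt}\big(\|f\|_{L^2(w_\varepsilon)}^2+\|f_x\|_{L^2}^2\big)+c_\varepsilon\|\mathcal Lf\|^2_{L^2(w_\varepsilon)}\le C_\varepsilon\big(1+\|f\|_{H^1}\big)^k
$$

for some $k$. This also bounds $\partial_tf$ in $L^2_tL^2(w_\varepsilon)$, so the approximations are equicontinuous in time in the sup norm. By compactness we obtain a positive solution on a time interval depending only on $\varepsilon$, $\|f^\varepsilon_{\rm in}\|_{H^1}$ and $\min f_{\rm in}^\varepsilon$.

*Identities.* Testing with $1$, $x$ and $\Phi'(f)$ and symmetrising gives the conservation laws and $S'=D$. The function

$$
A(f-f_L)-BG=Af-MG-f_La
$$

has derivative $J$ and vanishes at both endpoints. This proves (3.1). By Fatou's lemma $\liminf S(\mu_0^\varepsilon)\ge S_{\rm in}$. Hence the solution is admissible, and $\int D\,dt\le C$.

*Continuation.* For fixed $\varepsilon$, the quantities $f(\varepsilon)$, $f_L$ and $B$ are bounded by the mass, and $A\ge c_\varepsilon$ by Lemma 2.1. Lemma 2.2 gives $\|f\|_\infty^2+G^2\le C_\varepsilon(1+D)$. The mass bound also gives $\|f\|_\infty^3\le C_\varepsilon(1+\|f_x\|_{L^2}^2)$. Therefore

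$$
\|\mathcal R\|^2_{L^2(w_\varepsilon)}\le C_\varepsilon(1+D)(1+\|f_x\|_{L^2}^2).
$$

Testing with $-\mathcal Lf$ and applying Gronwall's lemma, we bound $f$ in $H^1$ on bounded time intervals.

The equation is then linear and uniformly parabolic, with bounded lower-order coefficients and $A$ Lipschitz in $x$. The weak maximum principle gives $f\ge e^{-C't}\min f_{\rm in}^\varepsilon$ on each bounded time interval. So the solution is global. ∎

We record a tail estimate valid for both (1.2) and (3.1). Take a convex $\varphi$ with

$$
(x-2R)_+\le\varphi\le(x-R)_+,\qquad0\le\varphi''\lesssim R^{-1}\mathbf 1_{(R,2R)} .
$$

Then $\frac d{dt}\int\varphi\,d\mu_t\lesssim\Theta R^{-5/2}$. Lemma 2.2(iii) and $\int D\,dt\le C$ yield

$$
\int_{[4R,\infty)}x\,d\mu_t\le2\int_{[R,\infty)}x\,d\mu_0+C(1+t)R^{-5/2}. \tag{3.3}
$$

### 3.2. Passage to the limit

*Proof of Theorem 1.3.* Let $\varphi''\in C_c(0,\infty)$, and denote the right-hand side of (3.1) by $\Gamma_\varepsilon(t)$. Writing $D^\varepsilon=D(\mu_t^\varepsilon)$, we have

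$$
|\Gamma_\varepsilon|\le C_\varphi\Theta\le C_\varphi\big(1+(D^\varepsilon)^{1/2}\big).
$$

So $\Gamma_\varepsilon$ is bounded in $L^2_{\rm loc}$. By the Arzelà–Ascoli theorem and (3.3), along a sequence, $\mu^\varepsilon_t\rightharpoonup\mu_t$ locally uniformly in $t$, with convergence of mass and energy.

By Fatou's lemma, $\liminf D^\varepsilon(t)<\infty$ for a.e. $t$. For such $t$, Proposition 2.4 shows that $\mu_t$ is a state with $D(\mu_t)\le\liminf D^\varepsilon(t)$. Put $\Gamma=\int\varphi''(Af-MG)\,dx$. The same proposition shows that, for each $\Lambda$,

$$
\mathbf 1_{\{D^\varepsilon(t)\le\Lambda\}}\big(|\Gamma_\varepsilon(t)-\Gamma(t)|+|S(\mu_t^\varepsilon)-S(\mu_t)|\big)\to0 .
$$

Since $|\{D^\varepsilon>\Lambda\}|\le C/\Lambda$, both differences tend to zero locally in measure. The $L^2$ bound then gives $\Gamma_\varepsilon\to\Gamma$ in $L^1_{\rm loc}$, which proves (1.2).

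Along a further subsequence,

$$
S(\mu_s^\varepsilon)\to S(\mu_s)\quad\text{for a.e. }s. \tag{3.4}
$$

Property (a) follows from $S'=D$, (2.1), (3.4) and Fatou's lemma.

Finally, let $f_{\rm in}$ be bounded. The zeroth-order term on $[\varepsilon,L)$ is at most $f^2(1+f)$, and $f_L\lesssim\varepsilon^{5/2}$. By the maximum principle, $f^\varepsilon\le\lambda(t)$, where $\lambda'=\lambda^2(1+\lambda)$ and $\lambda(0)=1+\|f_{\rm in}\|_\infty$. Hence $\mu_t\le\lambda(t)w$ as long as $\lambda$ is finite. ∎

## 4. Long-time behaviour

**Lemma 4.1.** *A state with $f\not\equiv0$ and $D=0$ is the equilibrium of its mass and energy.*

*Proof.* Since $\Omega=0$ a.e., we have $u'=-\frac\beta2\sinh u$ for some $\beta\in\mathbb R$. By uniqueness for this ODE, $f>0$ everywhere. Integrating gives $f=(e^{\beta x+\alpha}-1)^{-1}$. Positivity and finite mass force $\beta>0$ and $\alpha\ge0$. If $m>0$, the profile in Definition 1.1 forces $\alpha=0$. ∎

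*Proof of Theorem 1.4.* **Step 1: no energy escapes.** Since $\int_0^\infty D\,dt\le C$, there are times $t_k\in[k,2k]$, allowed as $s$ in Definition 1.2(a), with $D(\mu_{t_k})\le C/k$. At these times $\Theta\le C$.

Multiply the expression squared in (2.4) by $\sqrt F$ and integrate over $(\rho,\infty)$. Since $bG-af=MG-Af$, we get

$$
|MG-Af|\le(aGD)^{1/2}\quad\text{at every }\rho>0 .
$$

For $\rho\ge1/\eta$ we have $M\ge c$, and therefore $G\lesssim f+D$. Now let $R\ge1/\eta$ and integrate this inequality over $(R,4\sqrt k)$ with respect to $w$. Using $G(\rho)\ge\int_\rho^\infty f\,dy$ and Fubini's theorem, we find

$$
\int_{2R}^{4\sqrt k}x\,d\mu_{t_k}\lesssim R^{-1}+k^{-1/4}.
$$

By (3.3) with $R=\sqrt k$, the energy beyond $4\sqrt k$ tends to zero. Hence a subsequence of $\mu_{t_k}$ converges weakly to a measure of mass $N$ and energy $E$.

By Proposition 2.4 and Lemma 4.1, the limit is $\mu_\infty$ and the entropies converge. Property (a) then gives $S(\mu_t)\to S(\mu_\infty)$ as $t\to\infty$.

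**Step 2: convergence.** Let $\mu_t^{\rm sing}$ be the singular part of $\mu_t$, and let $\beta,\alpha$ be the parameters of $\mu_\infty$. The conservation laws and $\alpha m_\infty=0$ give

$$
S(\mu_\infty)-S(\mu_t)=\int\big[\Phi(f_\infty)+\Phi'(f_\infty)(f-f_\infty)-\Phi(f)\big]dw+\int(\beta x+\alpha)\,d\mu_t^{\rm sing}.
$$

By strict concavity of $\Phi$, $f(t)\to f_\infty$ locally in measure. Since $\int xf\,dw\le E=\int xf_\infty\,dw$, Scheffé's lemma yields $\int x\,d|\mu_t-\mu_\infty|\to0$. Mass conservation then implies $\mu_t\rightharpoonup\mu_\infty$.

If $m_\infty=0$, the same argument with weight $1$ proves (i).

If $m_\infty>0$, consider the times with $D(\mu_t)\le1$. Their complement has finite measure. At these times, Lemma 2.2(iii) and (v) make $f$ uniformly integrable near $0$. So $\|\mu_t-\mu_\infty\|_{TV}\to0$ along them.

**Step 3: the time bound.** We claim that there is $c_\delta>0$ such that every admissible state of mass $N$ and energy $E$ with $D\le c_\delta$ satisfies $m\ge m_\infty-\delta$.

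Otherwise, Proposition 2.4 and Lemma 4.1 produce an equilibrium of mass $N$ and energy $E'\le E$ whose atom is at most $m_\infty-\delta$. This contradicts $N-N_c(E')\ge N-N_c(E)$.

Consequently,

$$
|\{t:m(t)<m_\infty-\delta\}|\le\frac{S(\mu_\infty)-S_{\rm in}}{c_\delta}. \qquad ∎
$$

## 5. Permanence of the condensate

Let $m_\infty>0$. We work with admissible truncated states. Call such a measure, or any other, *$r$-concentrated* if

$$
\mu([0,r))>\tfrac34m_\infty,\qquad\mu((3,4))>\tfrac12\mu_\infty((3,4)).
$$

These conditions are open in the weak topology, and $\mu_\infty$ satisfies them.

### 5.1. A renormalised Fisher information

Fix a smooth $\vartheta:[0,\infty)\to[0,1]$ with $\vartheta=1$ on $[0,2]$ and $\vartheta=0$ on $[3,\infty)$, and let $\chi=\vartheta^2$. Define

$$
G_*=\int_{(\varepsilon,L]}x^{-1/2}F\,dw_\varepsilon,\qquad\beta=\frac{f(\varepsilon)}{G_*},\qquad\mathcal Q=\int\chi u_x^2\,dx-\frac{f(\varepsilon)^2}{G_*}.
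$$

Note that $0\le G_*-G(\varepsilon)\lesssim\varepsilon^{3/2}$.

Put $z=-(u_x+\beta\sqrt F)$. For any smooth cut-off $\tilde\chi\le\chi$ with $\tilde\chi(\varepsilon)=1$ and $\tilde\chi\ge0$, integration by parts gives

$$
\mathcal Q=\int\tilde\chi z^2+\int(\chi-\tilde\chi)u_x^2+2\beta\int\tilde\chi_xf+\beta^2\Big(G_*-\int\tilde\chi F\Big). \tag{5.1}
$$

For an arbitrary number $\beta$, the right-hand side equals $\int\chi u_x^2-2\beta f(\varepsilon)+\beta^2G_*$. Our choice of $\beta$ minimises this expression. We may therefore freeze $\beta$ when differentiating (5.1) in time.

**Lemma 5.1.** *There are $r_0\in(0,1)$ and $C_0\ge1$ such that, if $\mu$ is $r_0$-concentrated and $D\le1$, then $\mathcal Q\le C_0$ and $f\le C_0$ on $[1,L]$.*

*Proof.* The bound on $f$ is Lemma 2.2(i). By Lemma 2.2(iii) and (v), we can choose $r_0$ so that $K(\varepsilon)f(\varepsilon)\ge m_\infty/2$.

Let $\tilde\beta=(f(\varepsilon)-f_L)/G(\varepsilon)$. Since $A(\varepsilon)=K(\varepsilon)G(\varepsilon)$, we have $A(\varepsilon)\tilde\beta\ge m_\infty/4$. The atom at $\varepsilon$ in (2.2) gives

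$$
\int_\varepsilon^L(u_x+\tilde\beta\sqrt F)^2=I(\varepsilon)-\frac{(f(\varepsilon)-f_L)^2}{G(\varepsilon)}\le\frac1{A(\varepsilon)}\le\frac{4\tilde\beta}{m_\infty}.
$$

Restricting the integral to $(\eta,L)$ and using Lemma 2.2(iv), we get $\tilde\beta^2\lesssim1+\tilde\beta$. So $\tilde\beta\le C$, and

$$
\mathcal Q\le\frac{4\tilde\beta}{m_\infty}+\frac{f(\varepsilon)^2}{G(\varepsilon)^2}\big(G_*-G(\varepsilon)\big)\le C . \qquad ∎
$$

Write $\xi=x-\varepsilon+\varepsilon^{3/2}$, so that $\xi\le x\le\xi+\varepsilon$.

**Lemma 5.2.** *There are $r_1\le r_0$ and $C_1\ge C_0$ such that, if $\mu$ is $r_1$-concentrated and $\mathcal Q\le2C_0$, then*

$$
\mu(\{\varepsilon\})\ge\frac{m_\infty}2,\qquad C_1^{-1}\le\beta\le C_1,\qquad\int\chi z^2\le C_1,\qquad C_1^{-1}\le\xi(1+f)\le C_1\ \text{ on }[\varepsilon,2].
$$

*Proof.* Use (5.1) with $\tilde\chi=\chi$. We have $\int|\chi_x|f\le C$ and $G_*-\int\chi F\ge\int_3^4F\ge c$. Hence $\beta\le C$ and $\int\chi z^2\le C$.

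By Lemma 2.3,

$$
(1+f)^{-1}\simeq p(\varepsilon)+\beta(x-\varepsilon)\quad\text{on }[\varepsilon,2].
$$

The mass bound, applied at the atom and on $[1,2]$, gives $p(\varepsilon)\gtrsim\varepsilon^{3/2}$ and $p(\varepsilon)+\beta\gtrsim1$. Therefore $1+f\lesssim1/\xi$, and

$$
\mu((\varepsilon,r))\lesssim\sqrt r+\sqrt\varepsilon\,|\log\varepsilon| .
$$

For $r_1$ small, concentration forces $\mu(\{\varepsilon\})\ge m_\infty/2$. Then $p(\varepsilon)\lesssim\varepsilon^{3/2}$, so $\beta\gtrsim1$, and the remaining bound follows. ∎

### 5.2. A differential inequality

**Proposition 5.3.** *There is $C_2$ with the following property. If, on some time interval, the solution of (1.3) is $r_1$-concentrated and satisfies*

$$
\mathcal Q\le2C_0,\qquad f\le3C_1\ \text{ on }[1,L], \tag{5.2}
$$

*then $\mathcal Q'\le C_2(1+D)$ a.e. on that interval.*

*Proof.* The regularity in Proposition 3.1 makes $\mathcal Q$ absolutely continuous. It also justifies the calculations below, by mollification in time.

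Let $R\le1/(4C_1)$ be a small number to be fixed, and let $\varepsilon<R/2$. Constants without the subscript $R$ do not depend on $R$. By Lemma 5.2 and (5.2),

$$
f+G\lesssim\xi^{-1}\ \text{ on }[\varepsilon,3],\qquad f\ge1\ \text{ and }\ F\simeq\xi^{-2}\ \text{ on }[\varepsilon,2R].
$$

Moreover $|B|\lesssim1$. We also have $A\simeq1$, because $A\ge K(\varepsilon)G(\varepsilon)\gtrsim1$ and $\Theta\lesssim1+\int_\varepsilon^1x^{3/2}\xi^{-2}\lesssim1$.

Split $\chi=\vartheta_1^2+\vartheta_2^2$ with smooth $\vartheta_i\ge0$, where $\vartheta_1=1$ on $[0,R]$ and $\vartheta_1=0$ on $[2R,\infty)$. We differentiate (5.1) with $\tilde\chi=\vartheta_1^2$ and $\beta$ frozen.

**Step 1: the last two terms.** By (1.3),

$$
\frac d{dt}\int\tilde\chi_xf=-\int J\Big(\frac{\tilde\chi_x}{\sqrt x}\Big)_x,\qquad
\frac d{dt}\Big(G_*-\int\tilde\chi F\Big)=-\int J\Big(\frac{(1-\tilde\chi)(1+2f)}{\sqrt x}\Big)_x .
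$$

On $[R,L]$ we have $f\le C_R$ and $|J|\le C_R(|f_x|+f)$. Hence both derivatives are bounded by

$$
C_R\int_R^L(|f_x|+f)(1+|f_x|)\le C_R(1+I(R)).
$$

**Step 2: the second term.** On $[R,3]$ the equation reads

$$
u_t=\nu\,(u_{xx}+u_x^2\coth u)+c_1u_x+c_2,\qquad\nu=A/\sqrt x\gtrsim1,
$$

where $\nu,\nu_x,c_1,c_2$ and $\cosh u$ are bounded by $C_R$. In the identity

$$
\frac d{dt}\int\vartheta_2^2u_x^2=-2\int(\vartheta_2^2u_x)_x\,u_t ,
$$

the term containing $\coth u$ contributes, after an integration by parts,

$$
\frac23\int(\nu\vartheta_2^2\coth u)_xu_x^3-4\int\nu\vartheta_2\vartheta_2'\,u_x^3\coth u
\le-\frac23\int\frac{\nu\vartheta_2^2u_x^4}{\sinh^2u}+C_R\int\frac{\vartheta_2|u_x|^3}{\sinh u}.
$$

By Young's inequality this is at most $C_RI(R)$. The other terms are at most $-\int\nu\vartheta_2^2u_{xx}^2+C_R(1+I(R))$.

**Step 3: the first term.** Put

$$
Y=\sqrt F\,z=-(f_x+\beta F),\qquad Z=f-f_L-\beta G,\qquad q=B-\beta A=\int_{[\varepsilon,x]}Z\,dw_\varepsilon .
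$$

Then $Z_x=-Y$, and the choice of $\beta$ gives $|Z(\varepsilon)|\lesssim\varepsilon^{3/2}$. Furthermore $J=-AY+qF$, and

$$
J_x=-AY_x-k_1Y+k_2F,\qquad k_1=\sqrt x\,G+(1+2f)q,\qquad k_2=\sqrt x\,Z-\beta(1+2f)q .
$$

With $h=\Phi'(f)$ we have $z^2=F(h_x-\beta)^2$ and $h_t=-f_t/F$. Set $\sigma=1/(\sqrt xF)$, so that $\sigma\simeq\xi^2/\sqrt x$ on $[\varepsilon,2R]$. Then

$$
\frac d{dt}\int\tilde\chi z^2=\frac{2Yf_t}F\Big|_{x=\varepsilon}+\int\sigma\Big(2(\tilde\chi Y)_x+\tilde\chi\,\frac{(1+2f)Y^2}F\Big)J_x\,dx . \tag{5.3}
$$

At $x=\varepsilon$ one has $Kf_t=J=-AY+KZF$. So the boundary term equals

$$
-\frac{2AY^2}{KF}+2YZ\le\frac{KFZ^2}{2A}\lesssim1 .
$$

Let $V=\vartheta_1Y$, $\|g\|_\sigma^2=\int_\varepsilon^{2R}\sigma g^2\,dx$ and $W=\|V_x\|_\sigma^2$. The integral in (5.3) equals $\int\sigma(2V_x+g_1)(-AV_x+g_2)$, where

$$
g_1=2\vartheta_1'Y+\frac{(1+2f)VY}F,\qquad g_2=A\vartheta_1'Y-\vartheta_1k_1Y+\vartheta_1k_2F .
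$$

It is therefore at most $-cW+C(\|g_1\|_\sigma^2+\|g_2\|_\sigma^2)$.

Since $V(2R)=0$, the Cauchy–Schwarz inequality gives

$$
V(x)^2\le W\int_x^{2R}\frac{dy}{\sigma}\lesssim W\,\frac{\sqrt x}{\xi}. \tag{5.4}
$$

Using $\int_\varepsilon^2z^2\le C_1$ and $(1+2f)^2\lesssim F$ on $[\varepsilon,2R]$, we obtain

$$
\|g_1\|_\sigma^2\le C_R+C\sup(\sigma V^2)\le C_R+CRW .
$$

On $[R,2R]$ we have $|g_2|\le C_R(1+|z|)$, so this interval contributes at most $C_R$ to $\|g_2\|_\sigma^2$.

On $[\varepsilon,R]$ we have $Y=V$ and $g_2=-k_1Y+k_2F$. The crude bound $|Z|\lesssim1/\xi$ gives $|q|\lesssim\sqrt x+\sqrt\varepsilon|\log\varepsilon|$. Hence $|k_1|\lesssim(\sqrt x+\sqrt\varepsilon|\log\varepsilon|)/\xi$, and by (5.4),

$$
\int_\varepsilon^R\sigma k_1^2Y^2\lesssim W\int_\varepsilon^R\frac{x+\varepsilon\log^2\varepsilon}{\xi}\,dx\lesssim W\big(R+\varepsilon|\log\varepsilon|^3\big).
$$

For $k_2$, we integrate $Z_x=-Y$ using (5.4). With $\omega=\varepsilon+W^{1/2}x^{1/4}\xi^{1/2}$, this gives

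$$
|Z|\lesssim\omega,\qquad|q|\lesssim\varepsilon^3+\sqrt x\,\xi\,\omega\lesssim\sqrt x\,\xi\,\omega .
$$

Thus $|k_2|\lesssim\sqrt x\,\omega$, and

$$
\int_\varepsilon^R\sigma k_2^2F^2\lesssim\int_\varepsilon^R\Big(\frac{\varepsilon^2\sqrt x}{\xi^2}+\frac{Wx}\xi\Big)dx\lesssim\varepsilon+W\big(R+\varepsilon|\log\varepsilon|\big).
$$

Altogether, the right-hand side of (5.3) is at most

$$
C_R-\big(c-CR-C\varepsilon|\log\varepsilon|^3\big)W .
$$

We fix $R$, and then take $\varepsilon$, so small that the bracket is positive. Adding the three steps and using Lemma 2.2(iv) completes the proof. ∎

### 5.3. Strong convergence

*Proof of Theorem 1.5.* Choose $\tau>0$ such that

$$
2C_2\tau<C_0,\qquad\tau(3C_1)^2(1+3C_1)<C_1 .
$$

By Theorem 1.4 and (3.4), there is $t_1$ such that $\mu_t$ is $r_1$-concentrated for all $t\ge t_1$, and

$$
\lim_{\varepsilon\to0}S(\mu_{t_1}^\varepsilon)=S(\mu_{t_1})>S(\mu_\infty)-\tau/2 .
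$$

Set $t_*=t_1+\tau$ and fix $t\ge t_*$. For small $\varepsilon$ along the chosen sequence, $\mu^\varepsilon$ is $r_1$-concentrated throughout $[t-\tau,t]$. By (2.1),

$$
\int_{t-\tau}^tD^\varepsilon\le S(\mu_t^\varepsilon)-S(\mu_{t_1}^\varepsilon)<\tau .
$$

Hence $D^\varepsilon(s)\le1$ for some $s\in[t-\tau,t]$. By Lemma 5.1, at time $s$ we have $\mathcal Q\le C_0$ and $f^\varepsilon\le C_0$ on $[1,L]$.

Suppose that (5.2) holds on $[s,s']$ with $s'\le t$. Proposition 5.3 gives

$$
\mathcal Q(s')\le C_0+2C_2\tau<2C_0 .
$$

By Lemma 5.2, $f^\varepsilon\le2C_1$ at $x=1$, and the same bound holds at $x=L$. The maximum principle on $(1,L)$, with the lower-order terms (3.2), therefore gives

$$
f^\varepsilon(s')\le2C_1+\tau(3C_1)^2(1+3C_1)<3C_1\quad\text{on }[1,L].
$$

Both inequalities are strict, so by continuity (5.2) holds on all of $[s,t]$.

The conclusions of Lemma 5.2 thus hold at time $t$. In particular, $u^\varepsilon(t)$ is bounded in $H^1_{\rm loc}((0,2])$. Let $\varepsilon\to0$, with $\beta^\varepsilon\to\beta\in[C_1^{-1},C_1]$ along a subsequence. We obtain $\mu_t=m(t)\delta_0+f(t)w$ with $m(t)\ge m_\infty/2$ and

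$$
f\le3C_1\ \text{ on }[1,\infty),\qquad1+f\simeq\frac1x\ \text{ on }(0,2],\qquad\int_0^2(u_x+\beta\sqrt F)^2\le C_1 .
$$

Lemma 2.3 yields the profile with $T(t)=1/\beta$.

Finally, $\mu_t((0,r])\lesssim\sqrt r$ for $r\le1$, uniformly in $t\ge t_*$. Together with weak continuity, this makes $m$ continuous on $[t_*,\infty)$. Together with $\int x\,d|\mu_t-\mu_\infty|\to0$ and mass conservation, it gives $m(t)\to m_\infty$ and the asserted strong convergence. ∎

### 5.4. Concluding remark

We do not prove uniqueness. Theorem 1.4 holds for every solution in the sense of Definition 1.2, whereas Theorem 1.5 is proved for the limits of the scheme. Isotropy is essential to our argument, since (2.2) and (2.4) rely on the kernel being a function of $x\wedge y$. Condensation for anisotropic data is not addressed here.

## Appendix. The isotropic form

For radial $f$ and $\varphi$, put $x=|v|^2/2$ and $y=|v_*|^2/2$. Symmetrising (LBE) gives

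$$
\frac d{dt}\int\varphi f\,dv=-\frac1{16\pi}\iint\frac{|v\times v_*|^2}{|v-v_*|^3}\big(\varphi'(x)-\varphi'(y)\big)\big(F(y)f'(x)-F(x)f'(y)\big)\,dv\,dv_* .
$$

For $|v_*|<|v|$, the angular mean of the kernel is $\frac23|v_*|^2/|v|$. This follows by expanding $|v-v_*|^{-3}$ in the Gegenbauer polynomials $C_n^{3/2}$, which are orthogonal with weight $1-\cos^2\theta$. Since $dv=4\pi\sqrt2\,dw$, we obtain

$$
\sqrt x\,\partial_tf=\partial_x\int_0^\infty K(x\wedge y)\big(F(y)f'(x)-F(x)f'(y)\big)dy .
$$

An integration by parts in $y$ gives (1.1).
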